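# Gravitational waves from cosmic rays in the interstellar plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gravitational wave background of cosmic rays has so far been estimated from an interpolation between two vacuum formulae, with all the power assigned to twice the gyration frequency. We include the interstellar plasma and derive the emission from a conserved stress-energy tensor. For a cold uniform plasma the amplitude is obtained exactly. We give the continuum power in closed form for every speed and pitch angle, and the relativistic spectrum in terms of Macdonald functions. A slow charge radiates one quarter of the quadrupole value, whereas a GeV electron radiates almost $10^6$ times more than previously estimated. For an energy spectrum of index $p$, the background scales successively as $f^{p-1}$, $f^{(3-p)/2}$ and $f^{(7-p)/2}$. The millihertz maximum predicted for electrons is absent, and the signal there is eight orders of magnitude lower.

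## I. Introduction

A charge deflected by a magnetic field emits gravitational waves (GWs), so the cosmic rays of the Galaxy generate a stochastic background. This signal is far too weak to be observed, but it follows from established physics and should be calculable.

The first estimate is due to Barrau, García-Bellido, Martineau and Yushchenko [1]. They joined the quadrupole formula to the ultra-relativistic result of Pustovoit and Gertsenshtein [2] through

$$
P\approx\zeta P_*\gamma^2\beta^4,\qquad P_*\equiv\frac{Gq^2B^2}{c},\qquad \zeta\approx5. \tag{1}
$$

The two limits correspond to $\zeta=32/5$ and $\zeta=39/8$. Placing all the power at twice the orbital frequency, they found a background peaking at a few mHz.

The difficulty with any vacuum formula is that the stress of the particle alone is not conserved. The field stress that completes it describes the resonant conversion of photons into gravitons [3], and makes the result depend on the magnetic field far from the orbit. This was analysed by Sushkov and Khriplovich [4] and by Nikishov and Ritus [5]. Results valid at all speeds are known for a plane-wave background [5,6]. For circular motion, Chen [7] treats the particle and conversion terms separately and obtains yet another coefficient, $5\pi/16$, for the former.

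Cosmic rays, however, move in a plasma whose characteristic frequency, about 1.5 kHz, lies above the whole band considered in [1]. A plasma is known to detune the conversion [8]. Graviton emission by thermal fluctuations in a magnetized plasma [9] and the cyclotron damping of GWs [10] have been studied, as has the conversion of freely propagating waves in the Galactic field [11,12]. To our knowledge, the emission of a fast gyrating charge has not been calculated with the particle, field and plasma treated together. This calculation removes the dependence on the distant field.

We first derive the strain. We then obtain the power at arbitrary speed and the relativistic spectrum, and compare them with electromagnetic synchrotron radiation. The galactic and extra-galactic backgrounds follow.

## II. Strain in a magnetized plasma

We set $c=\epsilon_0=1$ in the derivations. A particle of charge $q$ and mass $m$ moves with speed $\beta$ and pitch angle $\alpha$ in a uniform field $\mathbf B=B\hat{\mathbf z}$. We write

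$$
\omega_0=|q|B/m,\qquad \omega_B=\omega_0/\gamma,\qquad \omega_\perp=\omega_0\sin\alpha,\qquad \eta=\operatorname{artanh}\beta .
$$

The medium is a cold, uniform electron-proton plasma, with plasma frequency $\omega_p$ and cyclotron frequencies $\omega_e$ and $\omega_i$. For $B=6\,\mu$G and $n_e=0.03\ \mathrm{cm^{-3}}$, the three frequencies correspond to 1.56 kHz, 16.8 Hz and 9.15 mHz. The small parameter is

$$
\epsilon\equiv\omega_e/\omega_p\approx0.011,
$$

and all cosmic rays have $\omega_0\le\omega_e$. We work at lowest order in $G$ and at first order in the perturbation caused by the particle.

The total stress-energy tensor of the particle, field and plasma is conserved by the equations of motion. The plasma carries momentum at first order, but its stress is quadratic in the fluid velocities. If $\mathbf b$ is the magnetic perturbation, the first-order stress is therefore

$$
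T_{ij}=\gamma m\,v_iv_j\,\delta^3(\mathbf x-\mathbf x(t))-B_ib_j-b_iB_j+\delta_{ij}\,\mathbf B\cdot\mathbf b . \tag{2}
$$

Let $\mathbf n$ be the direction of observation, at an angle $\theta$ to $\mathbf B$. Take a right-handed orthonormal frame $(\mathbf e_1,\mathbf e_2,\mathbf n)$ and set $\mathbf e=(\mathbf e_1+i\mathbf e_2)/\sqrt2$. The wave-zone solution [13] at retarded time $u$ is

$$
h_++ih_\times=\frac{4G}{r}\,\tau(u),\qquad \tau(u)=\int d^3x\;e_ie_jT_{ij}(u+\mathbf n\cdot\mathbf x,\mathbf x).
$$

Along the orbit $du=\kappa\,dt$, with $\kappa=1-\mathbf n\cdot\mathbf v$. The energy radiated per unit time $t$ is

$$
P=\|\partial_u\tau\|^2,\qquad \|X\|^2\equiv\frac G\pi\int d^2n\,\big\langle\kappa|X|^2\big\rangle_t . \tag{3}
$$

The particle contribution to $\tau$, whose form is familiar from ultra-relativistic sources [14], and the corresponding projection of its current are

$$
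\tau_0(u)=\gamma m\,\frac{(\mathbf e\cdot\mathbf v)^2}{\kappa},\qquad \mathbf j(u)=\frac{q\mathbf v}{\kappa}. \tag{4}
$$

It remains to find $\mathbf b$. The plasma current $\mathbf j_{\rm pl}$ and bulk velocity $\mathbf U$ obey the linearized two-fluid equations [15],

$$
\varrho\,\partial_t\mathbf U=\mathbf j_{\rm pl}\times\mathbf B,\qquad
(\partial_t+\nu)\mathbf j_{\rm pl}+(\omega_e-\omega_i)\,\mathbf j_{\rm pl}\times\hat{\mathbf z}=\omega_p^2(\mathbf E+\mathbf U\times\mathbf B).
$$

Here $\varrho$ is the mass density, and $\omega_p^2B^2/\varrho=\omega_e\omega_i$. The electron-ion collision rate $\nu$ conserves momentum. It also damps the waves launched by the particle, so that the radiating source is localized. We send $\nu$ to zero after solving.

For fields varying as $e^{i(\mathbf k\cdot\mathbf x-\omega t)}$, eliminating $\mathbf U$ gives

$$
M\mathbf j_{\rm pl}=i\omega\,\omega_p^2\,\mathbf E,\qquad M=\omega(\omega+i\nu)+M', \tag{5}
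$$

$$
M'\mathbf X=i\omega(\omega_e-\omega_i)\,\mathbf X\times\hat{\mathbf z}-\omega_e\omega_i\,(\mathbf X-X_z\hat{\mathbf z}).
$$

Only $\mathbf k=\omega\mathbf n$ contributes to $\tau(\omega)$. For this wave vector Maxwell's equations reduce to

$$
\mathbf b=\mathbf n\times\mathbf E,\qquad \mathbf j+\mathbf j_{\rm pl}=i\omega\,(\mathbf n\cdot\mathbf E)\,\mathbf n . \tag{6}
$$

On the light cone, the plasma thus cancels the transverse current of the particle exactly. In vacuum Eq. (6) has no solution, which is the resonance mentioned above.

We insert $\mathbf j_{\rm pl}$ from Eq. (6) into Eq. (5) and project on $\mathbf n$ to determine $\mathbf n\cdot\mathbf E$. This yields

$$
\mathbf E=\frac{i}{\omega\,\omega_p^2}\left[M\mathbf j+M\mathbf n\,\frac{\mathbf n\cdot M\mathbf j}{\omega_p^2-\mathbf n\cdot M\mathbf n}\right].
$$

Since $\mathbf e\cdot\mathbf e=0$ and $\mathbf e\cdot\mathbf b=i\,\mathbf e\cdot\mathbf E$, Eq. (2) gives the exact amplitude

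$$
\tau=\tau_0+\frac{2\,\mathbf e\cdot\mathbf B}{\omega\,\omega_p^2}\left[\mathbf e\cdot M\mathbf j+\frac{(\mathbf e\cdot M\mathbf n)(\mathbf n\cdot M\mathbf j)}{\omega_p^2-\mathbf n\cdot M\mathbf n}\right]. \tag{7}
$$

Now let $\nu\to0$, split $\mathbf j=\mathbf j_T+j_L\mathbf n$, and define $\omega_*^2=\omega_p^2+\omega_e\omega_i\sin^2\theta$. Then $\tau=\tau_0+\tau_1+\tau_R$, with

$$
\tau_1=\frac{2\omega}{\omega_p^2}(\mathbf e\cdot\mathbf B)(\mathbf e\cdot\mathbf j),\qquad
\tau_R=\frac{2\,\mathbf e\cdot\mathbf B}{\omega\,\omega_p^2}\left[\mathbf e\cdot M'\mathbf j_T+(\mathbf e\cdot M'\mathbf n)\,\frac{\omega_p^2j_L+\mathbf n\cdot M'\mathbf j_T}{\omega_*^2-\omega^2}\right]. \tag{8}
$$

The resonance survives only at $\omega_*\simeq\omega_p$, where one plasma mode has phase velocity $c$. It produces a narrow line whose strength depends on damping and inhomogeneity. We leave this line aside, and all results below concern the continuum.

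The field terms can be bounded with Parseval's identity and the two norms

$$
\|\mathbf j\|^2=4Gq^2\beta\eta,\qquad \|\partial_u\mathbf j_T\|^2=\tfrac83\,Gq^2\gamma^2\beta^2\omega_\perp^2 .
$$

The first follows from $\int d^2n/\kappa=4\pi\eta/\beta$. The second is $16\pi G$ times the Larmor power.

Consider first frequencies below $\omega_p$. The operator norm of $M/\omega_p^2$ is at most

$$
\delta=(|\omega|+\omega_e)(|\omega|+\omega_i)/\omega_p^2 .
$$

As $|\mathbf e\cdot\mathbf B|\le B/\sqrt2$, Eq. (7) gives $|\omega(\tau-\tau_0)|\le\sqrt2B|\mathbf j|\,\delta/(1-\delta)$ whenever $\delta<1$. The power associated with $\tau-\tau_0$ below the frequency $\omega$ therefore obeys

$$
P_{\rm field}(<\omega)\le8\beta\eta\,P_*\left(\frac{\delta}{1-\delta}\right)^2 . \tag{9}
$$

Numerically $\delta\approx10^{-7}$ at 10 mHz and $\delta<10^{-3}$ up to 34 Hz. Throughout the band studied in [1], the field stress is screened and $\tau_0$ is the physical amplitude.

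Consider next all frequencies with $\big||\omega|-\omega_*\big|\ge\Delta$, where $\Delta\ge\omega_e$. The norm of $M'$ is at most $\omega_e(|\omega|+\omega_i)$, which is at most $(\omega_e/\Delta)|\omega_*^2-\omega^2|$. Hence

$$
|\omega\tau_R|\le\sqrt2B\left[\frac{2\omega_e}{\omega_p^2}|\omega\,\mathbf j_T|+\left(\frac{\omega_e}{\Delta}+\frac{2\omega_e\omega_i}{\omega_p^2}\right)|\mathbf j|\right]. \tag{10}
$$

The corresponding power $P_R$ satisfies

$$
\sqrt{\frac{P_R}{P_*}}\le\frac{8}{\sqrt3}\,\epsilon^2\gamma\beta\sin\alpha+\left(\frac{\omega_e}{\Delta}+\frac{2\omega_e\omega_i}{\omega_p^2}\right)\sqrt{8\beta\eta}. \tag{11}
$$

We use this below to show that the continuum is given by $\tau_0+\tau_1$.

## III. Screened power at arbitrary speed

The power $P_0$ carried by $\tau_0$ can be found without approximation. At a given instant, let $(\vartheta,\varphi)$ be the polar angles of $\mathbf n$ about $\mathbf v$, with $\varphi$ measured from $\dot{\mathbf v}$. The phase of $\mathbf e$ is immaterial, so we take $\mathbf e_1$ and $\mathbf e_2$ along these two angular directions. Differentiating Eq. (4) at fixed $\mathbf n$ and $\mathbf e$ gives

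$$
\frac{d\tau_0}{dt}=\gamma m\left[\frac{2(\mathbf e\cdot\mathbf v)(\mathbf e\cdot\dot{\mathbf v})}{\kappa}+\frac{(\mathbf e\cdot\mathbf v)^2\,\mathbf n\cdot\dot{\mathbf v}}{\kappa^2}\right]
=-\frac{\gamma m\beta|\dot{\mathbf v}|\sin\vartheta}{\kappa}\left[\frac{\gamma^{-2}-\kappa^2}{2\beta\kappa}\cos\varphi-i\sin\varphi\right].
$$

With $|\dot{\mathbf v}|=\beta\omega_\perp/\gamma$, Eq. (3) becomes $P_0=P_*\sin^2\!\alpha\;\Phi(\beta)$, where

$$
\Phi=\beta^4\int_{-1}^1d\cos\vartheta\,\frac{\sin^2\vartheta}{\kappa^3}\left[1+\frac{(\gamma^{-2}-\kappa^2)^2}{4\beta^2\kappa^2}\right].
$$

Substituting $\kappa=e^y/\gamma$ and dropping the part odd in $y$,

$$
\Phi=2\beta\int_{-\eta}^{\eta}dy\,(\gamma-\cosh y)\cosh y\left(1+\frac{\sinh^2y}{\gamma^2\beta^2}\right)
=2\beta\left[\frac83\gamma^2\beta-\eta-\gamma^2\beta-\frac{\gamma^2\beta(1+2\gamma^2\beta^2)-\eta}{4\gamma^2\beta^2}\right].
$$

This simplifies to

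$$
\Phi(\beta)=\frac73\gamma^2\beta^2-\frac12+\frac{1-5\beta^2}{2\beta}\operatorname{artanh}\beta . \tag{12}
$$

The limits are $\Phi\to\frac85\beta^4$ for $\beta\ll1$ and $\Phi\to\frac73\gamma^2$ for $\gamma\gg1$. In a plasma, $8/5$ and $7/3$ take the place of $32/5$ and $39/8$.

The factor of four at low speed has a simple origin. The quadrupole formula applied to the particle assumes an integrated stress $m(v_iv_j+x_{(i}\dot v_{j)})$. The second term is the tension of a link to the centre of the orbit, and for circular motion the two terms have equal oscillating parts. In a plasma the screening current takes up the recoil locally. The second term is then missing and the amplitude is halved.

Equation (4) also shows where the power is not emitted. The norm

$$
\|\tau_0\|^2=\frac{G\gamma^2m^2\beta^4}{2}\int_{-1}^1d\cos\vartheta\,\frac{\sin^4\vartheta}{1-\beta\cos\vartheta}
$$

is at most $\frac23G\gamma^2m^2$, because the integral increases with $\beta$ and equals $4/3$ at $\beta=1$. By Parseval's identity,

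$$
P_0(<\omega)\le\tfrac23P_*\,(\omega/\omega_B)^2 . \tag{13}
$$

The power below any fixed multiple of $\omega_B$ stays bounded as $\gamma\to\infty$, while the total grows as $\gamma^2$. The monochromatic approximation therefore fails for relativistic particles.

## IV. Relativistic case

### A. Total power

The term $\tau_1$ grows with frequency and matters at high energy. For $\gamma\sin\alpha\gg1$ the emission is concentrated near $\mathbf n=\mathbf v$, where the equation of motion gives $\gamma m\,\mathbf e\cdot\dot{\mathbf v}=iq\,\mathbf e\cdot\mathbf B$. Define

$$
w=w_1+iw_2=\sqrt2\,\gamma\,\mathbf e\cdot\mathbf v,\qquad \rho=|w|^2,\qquad D=1+\rho,
$$

and choose $\mathbf e_1$ along the acceleration. At leading order $w_1=\omega_\perp t$, $w_2$ is constant, $\kappa=D/2\gamma^2$ and $d^2n=dw_1dw_2/\gamma^2$. Replacing $\omega$ by $i\partial_u$ in $\tau_1$ gives

$$
\frac{\tau_0+\tau_1}{\gamma m}=\frac{w^2}{D}+\frac{4\lambda}{D}\,\partial_{w_1}\frac wD=\frac{w^2}{D}+4\lambda\,\frac{1-w^2}{D^3},
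\qquad \lambda\equiv\left(\frac{\gamma\omega_\perp}{\omega_p}\right)^2 .
$$

The derivative of this expression with respect to $w_1$ is

$$
\frac{(2+\rho)w-w^3}{D^2}+4\lambda\,\frac{(\rho-5)w-3\bar w+3w^3}{D^4}.
$$

We insert it in Eq. (3) and average over the phase of $w$:

$$
P=2P_*\gamma^2\sin^2\!\alpha\int_0^\infty\! d\rho\left[\frac{4\rho+4\rho^2+2\rho^3}{D^5}-8\lambda\,\frac{10\rho+3\rho^2+2\rho^3}{D^7}+16\lambda^2\,\frac{34\rho-10\rho^2+10\rho^3}{D^9}\right].
$$

Since $\int_0^\infty\rho^kD^{-l}d\rho=k!\,(l-k-2)!/(l-1)!$, the three fractions integrate to $7/6$, $5/12$ and $7/12$. Therefore

$$
P=\tfrac13P_*\gamma^2\sin^2\!\alpha\,\left(7-20\lambda+56\lambda^2\right). \tag{14}
$$

Equations (12) and (14) combine into the formula that replaces Eq. (1):

$$
\boxed{P=\frac{Gq^2B^2\sin^2\alpha}{c}\left[\frac73\gamma^2\beta^2-\frac12+\frac{1-5\beta^2}{2\beta}\operatorname{artanh}\beta\right]\left(1-\frac{20}{7}\lambda+8\lambda^2\right)} \tag{15}
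$$

Its relative error vanishes as $\epsilon\to0$, uniformly in $\gamma$, provided $\beta\sin\alpha$ is bounded away from zero. To see this, it suffices to consider two cases.

- If $\gamma$ stays bounded, $\tau_1$ and $\lambda$ are $O(\epsilon^2)$ and Eq. (12) applies.
- If $\gamma\to\infty$, each coefficient of the quadratic polynomial in $\lambda$ tends to its value in Eq. (14). The limiting polynomial has no real root, so the relative error vanishes uniformly in $\lambda$.

In both cases we remove the line with $\Delta=\sqrt\epsilon\,\omega_p$. The relative width of the excluded band tends to zero, and Eq. (11) gives $P_R/P=O(\epsilon)$.

The last factor in Eq. (15) first falls to $73/98$ at $\lambda=5/28$, because the particle and field stresses interfere destructively. It then grows as $\gamma^4$. For $\alpha=\pi/2$, the value $\lambda=1$ is reached by electrons at about 50 MeV and by protons at about 160 TeV. For a 1 GeV electron, $\lambda\approx450$ and the power exceeds Eq. (1) by a factor $7\times10^5$.

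### B. Spectrum

Define

$$
\omega_c=\tfrac32\gamma^2\omega_\perp,\qquad \xi=\omega/\omega_c,\qquad z=\tfrac32\xi,\qquad \sigma=\omega\,\omega_\perp/\omega_p^2 .
$$

In the variables above, the Fourier amplitude for one passage of the beam is $m\mathcal A/(2\gamma\omega_\perp)$, where

$$
\mathcal A=\int dw_1\,(w^2-2i\sigma w)\exp\left\{\frac{iz}{2}\left[(1+w_2^2)w_1+\frac{w_1^3}{3}\right]\right\}.
$$

By Eq. (3), the energy per unit solid angle and frequency is $G\omega^2|\tau(\omega)|^2/2\pi^2$. Negative frequencies give the same result with $w_2\to-w_2$. The beam sweeps a solid angle $\omega_\perp dt\,dw_2/\gamma^2$, so

$$
\frac{dP}{d\omega}=\frac{Gm^2\omega_\perp z^2}{4\pi^2}\int dw_2\,|\mathcal A|^2 .
$$

We use Schwinger's two-time method [16]. Write the two integration variables in $|\mathcal A|^2$ as $X\pm s$, with $s$ slightly above the real axis, and now set $\rho=X^2+w_2^2$. The phase becomes $zs(1+\rho+s^2/3)$ and the prefactor becomes

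$$
Z\,(Z-4\sigma w_2+4i\sigma s+4\sigma^2),\qquad Z=\rho-s^2-2isw_2 .
$$

Its angular average in the $(X,w_2)$ plane is

$$
\rho^2-4\rho s^2+s^4+4i\sigma s(2\rho-s^2)+4\sigma^2(\rho-s^2).
$$

We integrate over $\rho$ using $\int_0^\infty\rho^ke^{izs\rho}d\rho=k!\,(i/zs)^{k+1}$. With $I_k=\int ds\,s^ke^{iz(s+s^3/3)}$,

$$
\int\frac{dw_2}{2\pi}|\mathcal A|^2=-\frac{2iI_{-3}}{z^3}+\frac{4I_0}{z^2}+\frac{iI_3}{z}+4\sigma\left(\frac{I_2}{z}-\frac{2iI_{-1}}{z^2}\right)-4\sigma^2\left(\frac{I_{-2}}{z^2}+\frac{iI_1}{z}\right).
$$

The standard Airy integrals are

$$
(I_0,\,I_1,\,I_{-1})=\frac{2}{\sqrt3}\,\big(K_{1/3},\,iK_{2/3},\,-iL\big),\qquad L(\xi)=\int_\xi^\infty K_{1/3}(\xi')\,d\xi',
$$

with all functions evaluated at $\xi$. Integration by parts gives $kI_{k-1}+iz(I_k+I_{k+2})=0$, and hence

$$
I_2=-I_0,\qquad I_3=-I_1+\frac{iI_0}{z},\qquad I_{-2}=iz(I_{-1}+I_1),\qquad I_{-3}=\frac{iz}{2}(I_{-2}+I_0).
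$$

Collecting terms,

$$
\boxed{\frac{dP}{d\omega}=\frac{P_*\sin\alpha}{\sqrt3\,\pi\,\omega_0}\Big[4K_{1/3}+\tfrac32\xi L-\sigma\,(8L+6\xi K_{1/3})+6\sigma^2F\Big]} \tag{16}
$$

Here $F=\xi(2K_{2/3}-L)=\xi\int_\xi^\infty K_{5/3}$ is the usual synchrotron function.

The neglect of $\tau_R$ is also justified frequency by frequency. For $\omega_B\ll\omega\lesssim\omega_c$, the integrals are dominated by angles $\vartheta\sim(\omega_B/\omega)^{1/3}$. There $|\mathbf j_T|\sim\vartheta|j_L|$, $|\tau_0|\sim B|j_L|/\omega\vartheta$ and $|\tau_1|\sim B\omega\vartheta|j_L|/\omega_p^2$. By Eq. (10), the ratio of $\tau_R$ to the larger of these two terms is at most of order $\vartheta\,(\epsilon+\omega_e/\Delta)$.

We shall need the moments of Eq. (16). They follow from

$$
\int_0^\infty\xi^{a-1}K_\mu\,d\xi=2^{a-2}\,\Gamma\!\left(\frac{a-\mu}2\right)\Gamma\!\left(\frac{a+\mu}2\right).
$$

Let $Q(a)$ be this integral for $\mu=1/3$, so that $\int_0^\infty\xi^{a-1}L\,d\xi=Q(a+1)/a$. For $a>1/3$, the functions multiplying $1$, $-\sigma$ and $\sigma^2$ in Eq. (16) have the $\xi^{a-1}$ moments

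$$
A_0(a)=\frac{9a^2+24a+23}{6(a+1)}Q(a),\qquad A_1(a)=\frac{6a+8}{a}Q(a+1),\qquad A_2(a)=\frac{2(3a+5)(3a-1)}{3(a+1)}Q(a). \tag{17}
$$

These provide a check. Since $\sigma=\frac32\lambda\xi$, the integral of Eq. (16) is

$$
\frac{\sqrt3}{2\pi}P_*\gamma^2\sin^2\!\alpha\left[A_0(1)-\tfrac32\lambda A_1(2)+\tfrac94\lambda^2A_2(3)\right].
$$

With $Q(1)=\pi/\sqrt3$ and $Q(3)=8\pi/9\sqrt3$, this reproduces all three coefficients of Eq. (14), which was obtained in the time domain.

At small $\xi$ the first term of Eq. (16) decreases as $\omega^{-1/3}$, the slope already found for the particle term in [7]. A decreasing spectrum motivated the monochromatic approximation of [1], but the integral of $\omega^{-1/3}$ is dominated by its upper end. Even for $\lambda\ll1$, the power-weighted mean frequency is

$$
\frac{A_0(2)}{A_0(1)}\,\omega_c=\frac{107\sqrt3}{252}\,\omega_c\approx0.74\,\omega_c ,
$$

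which is of order $\gamma^3\omega_B$.

## V. Comparison with electromagnetic synchrotron radiation

Dividing Eq. (14) by the vacuum Larmor power $P_\gamma$ gives, in SI units,

$$
\frac{P}{P_\gamma}=14\pi\epsilon_0G\left(\frac mq\right)^2\left(1-\frac{20}{7}\lambda+8\lambda^2\right).
$$

This ratio is independent of the energy and of the field only for $\lambda\ll1$. That is also the range in which the plasma suppresses the actual photon emission through the Razin effect [17]. GWs still propagate at $c$ and suffer no such suppression.

For $\lambda\gg1$ the last term of Eq. (16) dominates. It equals the vacuum synchrotron spectrum $\sqrt3\,q^2\omega_\perp F/8\pi^2$ multiplied by

$$
16\pi G\,B^2\sin^2\!\alpha\;\omega^2/\omega_p^4 .
$$

This factor is the square of the known photon-graviton mixing angle in a plasma [8], which provides a second check. Equation (16) joins this regime to direct emission and fixes the interference between the two.

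## VI. GW density from galactic cosmic rays

Let $N(\gamma)\,d\gamma$ be the number density of an isotropic population with random gyration phases. As in [1], we take a sphere of radius $R$ around the observer, in which the field has constant strength and random orientation. The energy density per logarithmic frequency interval, in units of the critical energy density $\rho_c$, is

$$
\Omega(f)=\frac{P_*R}{c\rho_c}\,W(2\pi f),\qquad W(\omega)=\frac{\omega}{P_*}\int d\gamma\,N(\gamma)\left\langle\frac{dP}{d\omega}\right\rangle_\alpha . \tag{18}
$$

We write

$$
S_k=\langle\sin^k\alpha\rangle=\frac{\sqrt\pi\,\Gamma(1+k/2)}{2\,\Gamma(3/2+k/2)} .
$$

### A. Above the cyclotron frequency

Take $N=N_0\gamma^{-p}$ with $p>5/3$, and $\omega\gg\omega_0$. The emission comes from $\gamma\sim(\omega/\omega_0)^{1/2}\gg1$, so Eq. (16) applies. With $a=(p-1)/2$,

$$
\gamma^{-p}|d\gamma|=\tfrac12\left(\frac{3\omega_\perp}{2\omega}\right)^a\xi^{a-1}d\xi .
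$$

Equation (17) then gives

$$
W=N_0\left(\frac{\omega}{\omega_0}\right)^{\frac{3-p}2}\left[c_0-c_1\frac{\omega}{\omega_R}+c_2\frac{\omega^2}{\omega_R^2}\right],\qquad
c_k=\frac{(3/2)^a\,S_{a+1+k}\,A_k(a)}{2\sqrt3\,\pi}, \tag{19}
$$

where $\omega_R=\omega_p^2/\omega_0$ is the Razin frequency. For $p=3$ the coefficients are $c_0=7/9$, $c_1=7\sqrt3\pi/32$ and $c_2=32/45$.

Suppose instead that $N$ is harder than $\gamma^{-5/3}$ below a break at $\gamma_b\gg1$. Particles near the break then dominate for $\omega_0/\gamma_b\ll\omega\ll\min(\gamma_b^2\omega_0,\omega_R)$. The small-$\xi$ limit of Eq. (16) gives

$$
W=\frac{2\,\Gamma(1/3)\,S_{4/3}}{3^{1/6}\pi}\left(\frac{\omega}{\omega_0}\right)^{2/3}\int d\gamma\,N\gamma^{2/3}, \tag{20}
$$

with a numerical prefactor of 1.05.

### B. Below the cyclotron frequency

Here the low harmonics matter, and Eq. (9) allows us to keep $\tau_0$ alone. Let $\phi=\omega_Bt$ and $\bar\kappa=1-\beta\cos\alpha\cos\theta$. The Fourier series of Eq. (4) is

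$$
\tau_0(u)=\frac{\gamma m}{\bar\kappa}\sum_lV_l\,e^{-il\omega_Bu/\bar\kappa},
$$

$$
V_l=\frac{\beta^2}{4\pi}\int_0^{2\pi}d\phi\,\big[\sin\alpha(\cos\theta\cos\phi+i\sin\phi)-\cos\alpha\sin\theta\big]^2\,e^{il(\phi-\beta\sin\alpha\sin\theta\sin\phi/\bar\kappa)} .
$$

The sense of gyration does not affect the power. With $x=\omega/\omega_B$, Eq. (3) gives $\langle dP_0/d\omega\rangle_\alpha=P_*\mathcal F_\beta(x)/\omega_B$, where

$$
\mathcal F_\beta(x)=\frac{x^2}{\pi}\sum_{l\neq0}\int d^2n\,\big\langle|V_l|^2\,\delta(x\bar\kappa-|l|)\big\rangle_\alpha .
$$

This function is non-negative and vanishes for $x<1/(1+\beta)$. Changing variable from $\gamma$ to $x$ in Eq. (18),

$$
W(\omega)=\int dx\;\big[\mathcal F_\beta(x)\,\gamma N(\gamma)\big]_{\gamma=x\omega_0/\omega}. \tag{21}
$$

This expression holds for any $N$ and covers the transition at $\omega\sim\omega_0$.

For $\omega\ll\omega_0$ only particles with $\gamma>\omega_0/2\omega\gg1$ contribute, and $\mathcal F_\beta$ can be replaced by $\mathcal F_1$. It follows that $W$ increases with frequency whenever $\gamma N(\gamma)$ decreases with energy. Such a population produces no maximum in this range. For a power law,

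$$
W=C(p)\,N_0\left(\frac{\omega}{\omega_0}\right)^{p-1},\qquad C(p)=\int_{1/2}^\infty dx\,x^{1-p}\mathcal F_1(x). \tag{22}
$$

The integral converges for $p>5/3$, because $\mathcal F_1\propto x^{-1/3}$ at large $x$. The monochromatic approximation gives the slope $p-3$ instead.

The coefficient can be evaluated exactly for $p=3$, which is close to the observed indices. Parseval's identity gives

$$
C(3)=\frac1\pi\int d^2n\,\Big\langle\sum_{l\ne0}\frac{|V_l|^2}{\bar\kappa}\Big\rangle_\alpha=\frac23-\frac1\pi\int d^2n\,\Big\langle\frac{|V_0|^2}{\bar\kappa}\Big\rangle_\alpha .
$$

The term $2/3$ is the norm computed before Eq. (13), and $V_0=\frac14\sin^2\theta\,(3\cos^2\alpha-1)$. Expanding $1/\bar\kappa$ in powers of $\cos\alpha\cos\theta$ turns the subtracted term into

$$
\frac14\sum_{k\ \mathrm{odd}}\left(\frac1k-\frac6{k+2}+\frac9{k+4}\right)\left(\frac1k-\frac2{k+2}+\frac1{k+4}\right)=\frac{11\pi^2}{16}-\frac{20}{3}.
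$$

Here $k=1,3,\dots$, the squares are summed with $\sum k^{-2}=\pi^2/8$, and the mixed products telescope. Thus

$$
C(3)=\frac{22}{3}-\frac{11\pi^2}{16}\approx0.548 . \tag{23}
$$

Since $x\ge1/2$, one has $C(p)\le2^{p-3}C(3)$ for $p\ge3$, and the reverse inequality for $p\le3$.

Equations (21) and (23) also give a bound that assumes no power law:

$$
W(\omega)\le C(3)\left(\frac{\omega}{\omega_0}\right)^2\max_{\gamma>\omega_0/2\omega}\big[\gamma^3N(\gamma)\big],\qquad\omega\ll\omega_0 . \tag{24}
$$

For relativistic particles the prescription of [1] amounts to $W=\zeta\gamma^3N$ at $\gamma=2\omega_0/\omega$. Its electron spectrum peaks at 5 mHz. By Eq. (24), the value at that frequency is at most

$$
\frac{0.548}{5}\left(\frac{5\ \mathrm{mHz}}{16.8\ \mathrm{Hz}}\right)^2\approx10^{-8}
$$

times the predicted peak.

### C. Amplitudes

To compare like with like, we use the leading terms of the interstellar flux fits adopted in [1]. At high energy they correspond to the following parameters.

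| | $p$ | $N_0$ (m$^{-3}$) | $\omega_0/2\pi$ | $\omega_R/2\pi$ |
|---|---|---|---|---|
| protons | 3.1 | $6.3\times10^{-4}$ | 9.15 mHz | 260 MHz |
| electrons | 3.43 | $3.5\times10^{3}$ | 16.8 Hz | 140 kHz |

The electron fit hardens to $N\propto\gamma^{-1}$ below 0.63 GeV and has $\int N\gamma^{2/3}d\gamma\approx1.2\times10^{-2}\ \mathrm{m^{-3}}$. Its intermediate branch is therefore given by Eq. (20).

For $R=10$ kpc and $\rho_c=7.7\times10^{-10}\ \mathrm{J\,m^{-3}}$, we have $P_*=2.1\times10^{-75}$ W and $P_*R/c\rho_c=2.8\times10^{-54}\ \mathrm{m^3}$. Direct evaluation of Eqs. (19), (20) and (22) gives these asymptotic branches.

| | Frequency range | $\Omega(f)$ |
|---|---|---|
| protons | $f\lesssim1$ mHz | $\lesssim1\times10^{-59}\,(f/\mathrm{mHz})^{2.1}$ |
| protons | 1 Hz to 10 MHz | $1\times10^{-57}\,(f/\mathrm{Hz})^{-0.05}$ |
| electrons | $f\lesssim1$ mHz | $\lesssim4\times10^{-61}\,(f/\mathrm{mHz})^{2.43}$ |
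| electrons | 1 Hz to 10 kHz | $5\times10^{-57}\,(f/\mathrm{Hz})^{2/3}$ |
| electrons | 10 GHz to 1 THz | $5\times10^{-43}\,(f/10\,\mathrm{GHz})^{1.79}$ |

The proton spectrum rises to a plateau that extends over many decades. With an index of 2.7, closer to measurements at high energy, this plateau would rise as $f^{0.15}$. The electron spectrum keeps growing into the radio band, where it lies far above the millihertz peak of the earlier estimate.

## VII. Extra-galactic component

Consider identical, non-evolving galaxies of volume $V_g$ and comoving density $n_g$, out to a redshift $z_{\max}$. Redshifting the energy and frequency of the waves gives

$$
\Omega_{\rm eg}(f)=\frac{n_gV_gP_*}{\rho_c}\int_0^{z_{\max}}\frac{dz}{(1+z)^2H(z)}\,W\big(2\pi f(1+z)\big).
$$

If the emitted frequencies all lie on one branch $W\propto f^s$, then

$$
\frac{\Omega_{\rm eg}}{\Omega}=\frac{n_gV_g\,c}{RH_0}\int_0^{z_{\max}}dz\,\frac{(1+z)^{s-2}}{H(z)/H_0}.
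$$

The slopes found above are unchanged, and the redshift smooths the breaks. For $n_g=10^{-2}\ \mathrm{Mpc^{-3}}$ and $V_g=4\pi R^3/3$, the prefactor is about 0.02.

## VIII. Conclusion

Including the interstellar plasma makes the gravitational emission of a gyrating charge a well-defined local problem. Its exact solution in a cold uniform medium is Eq. (7). The continuum power, Eq. (15), covers all speeds with no adjustable constant. The spectrum, Eq. (16), contains direct emission, photon-graviton mixing and their interference.

For a power-law population, the background has slopes $p-1$, $(3-p)/2$ and $(7-p)/2$, with breaks at the cyclotron and Razin frequencies. The millihertz maxima found earlier came from assigning to the second harmonic a power that is emitted near $\gamma^3\omega_B$.

Three limitations remain. We have neglected thermal pressure and neutral gas. We have not calculated the line at the plasma frequency. Finally, the medium has been taken as uniform over the orbit, the wavelength and the dephasing length $2c\omega/\omega_p^2$. Turbulence on smaller scales can convert propagating photons into additional gravitons [11,12], and in the radio band that contribution may exceed the one obtained here.
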